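# Real and regular solutions for a (2+1)-dimensional Toda-like chain.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the reality problem for the quasiperiodic and soliton solutions of the elliptic Ferapontov–Shabat–Yamilov chain. Both families, together with solitons on a quasiperiodic background, are described by a spectral curve with at most nodal singularities. We give necessary and sufficient conditions for such a solution to be real, and for it to be real and regular. They hold in every genus and for each individual solution, with no genericity assumption. In particular, a real solution is regular everywhere as soon as it is strictly monotone along the chain at one point. For smooth curves we also determine when neighbouring fields cannot collide.

## 1. Introduction.

The subject of this paper is the infinite chain

$$\Delta u_n=(\nabla u_n,\nabla u_n)\left(\frac1{u_n-u_{n+1}}+\frac1{u_n-u_{n-1}}\right), \tag{1.1}$$

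where $u_n=u_n(x,y)$ and $n\in\mathbb Z$. With $z=x+iy$, $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$ it reads

$$\partial\bar\partial u_n=p_n\,(u_{n+1}-2u_n+u_{n-1}),\qquad p_n=\frac{\partial u_n\,\bar\partial u_n}{(u_{n+1}-u_n)(u_n-u_{n-1})}. \tag{1.2}$$

It was introduced by Ferapontov [1] in the theory of hydrodynamic-type systems and by Shabat and Yamilov [2] as a chain of Bäcklund transformations. It also arises for layered $\sigma$-fields [3].

Vekslerchik [4] constructed Toeplitz, dark-soliton and quasiperiodic solutions of (1.1). They are in general complex and singular. That paper leaves open the question of which parameters make them real, and singles out the quasiperiodic case. Later work has dealt with finite chains: Demskoi [5] found their general solution, and Garifullin and Habibullin [6] applied them to the Ishimori equation. We know of no work that answers the question of [4].

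The model for such problems is the theorem of Dubrovin and Natanzon [7] on the KP equation. For KP-I, reality is a condition on the divisor of the type found by Cherednik [8], and regularity requires a dividing real curve. In this theory "nonsingular" usually means nonsingular on a whole real torus of the Jacobian. Grinevich and Novikov [9] point out that, for special data, a single solution might be regular although its torus is not.

Our goal is to answer the question of [4] for each individual soliton or quasiperiodic solution. We call a real solution *regular* if all $u_n$ and $p_n$ are $C^\infty$ on the whole plane. We call it *classical* if all $u_n$ are $C^2$ and $u_{n+1}\ne u_n$ everywhere. Classical solutions are regular, by elliptic regularity. Since the chain is Möbius invariant, we treat all Möbius images of a solution at once.

Section 2 describes the solutions, and section 3 shows that a solution determines its spectral data. The criteria for reality and for regularity are derived in sections 4 and 5. The second of them excludes, for this chain, the exceptional solutions mentioned in [9]. Section 6 gives the condition for classical solutions, and section 7 makes the results explicit for solitons.

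## 2. Algebro-geometric solutions.

Let $\Gamma$ be an irreducible projective curve of arithmetic genus $G$ whose only singularities, if any, are nodes. We write $\tilde\Gamma$ for its normalization and call the two preimages of a node its *branches*. The canonical bundle $K$ consists of the differentials on $\tilde\Gamma$ with at most simple poles at the branches and opposite residues at the two branches of each node. Fix distinct smooth points $A,B$ with local parameters $1/k$, $1/\kappa$.

We replace $\bar z$ by an independent variable $w$ and read $\bar\partial$ as $\partial/\partial w$. "The plane" is the set $w=\bar z$. "Generic" means outside a countable union of proper analytic subsets.

For a line bundle $\mathcal M$, let $\mathcal M_n=\mathcal M_n(z,w)$ be the bundle that agrees with $\mathcal M$ away from $A,B$ and whose sections $s$ are such that $k^{-n}e^{-kz}s$ is regular at $A$ and $\kappa^{n}e^{-\kappa w}s$ is regular at $B$. It has the same degree as $\mathcal M$, and is unchanged if $k,\kappa$ are changed by $O(1)$.

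We use three known facts.

**(F1)** The theta function $\theta$ of $\Gamma$ is an entire function on $\mathbb C^G$. It vanishes exactly at the points representing bundles of degree $G-1$ that have a nonzero section. For $\deg\mathcal M=G-1$, the bundle $\mathcal M_n$ is represented by a point $Z_0+nW+zU+wV$, and we write $\theta(\mathcal M_n)$ for the value there. For nodal curves see [10, ch. 3], [11, ch. IIIb], [12] and the appendix.

**(F2)** The function $\theta(\mathcal M_n)$ does not vanish identically on any line $z=\mathrm{const}$ or $w=\mathrm{const}$ [13, section 6 and proposition 8.6].

**(F3)** Let $\deg\mathcal L=G$ and $t_n=\theta(\mathcal L_n(-A))$. Fix trivializations of $\mathcal L$ near $A$ and $B$. Where $t_n\neq0$, the bundle $\mathcal L_n$ has a unique section, the Baker–Akhiezer function, of the form

$$\psi_n=k^ne^{kz}\bigl(1+O(1/k)\bigr)\ \text{ at }A,\qquad \psi_n=\kappa^{-n}e^{\kappa w}\bigl(\beta_n+O(1/\kappa)\bigr)\ \text{ at }B,$$

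and $\beta_n\ne0$ if $t_{n+1}\neq0$. It satisfies

$$\partial\psi_n=\psi_{n+1}+v_n\psi_n,\qquad \bar\partial\psi_n=c_n\psi_{n-1},\qquad v_n=\partial\ln\beta_n,\quad c_n=\frac{\beta_n}{\beta_{n-1}}. \tag{2.1}$$

The *Toda field* $c_n$ is given, with constants $\gamma\neq0$ and $\lambda$, by

$$-c_n=\gamma\,\frac{t_{n+1}t_{n-1}}{t_n^2}=\partial\bar\partial\ln t_n+\lambda. \tag{2.2}$$

This is Krichever's construction [14]. Formula (2.2) is a limit of Fay's identity and survives the pinching of cycles that produces nodes [10].

By the Riemann–Roch theorem, at a point where no $t_n$ vanishes the $\psi_n$ form a basis of the sections of $\mathcal L_0$ with poles at $A,B$ only.

Choose two further distinct smooth points $P,Q$, and put

$$u_n=u_*\frac{\psi_n(Q)}{\psi_n(P)}=\mathrm{const}\cdot h^ne^{\alpha_1z+\alpha_2w}\,\frac{\theta(\mathcal L_n(-Q))}{\theta(\mathcal L_n(-P))}, \tag{2.3}$$

where $u_*\ne0$ is arbitrary and the constants $h,\alpha_1,\alpha_2$ are determined by the data. For smooth $\Gamma$ this family contains, after $n\to-n$, the quasiperiodic solutions of [4]. For rational $\Gamma$ it contains the solitons of [4], as shown in section 7. We assume $G\ge1$ in (2.3), since $G=0$ gives a single exponential.

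The vectors $\Psi_n=(\psi_n(P),\psi_n(Q))$ and $\Psi_{n+1}$ are generically independent. Otherwise a combination of $\psi_n$ and $\psi_{n+1}$ would be a nonzero section of $\mathcal L_n(A-P-Q)$, contrary to (F2).

Every Möbius image of (2.3) has the form $\phi'(\psi_n)/\phi(\psi_n)$, where $\phi,\phi'$ are independent linear functionals on $\mathcal L_P\oplus\mathcal L_Q$. Denote such an image again by $u_n$ and put $\phi_n=\phi(\psi_n)$. Then (2.1) gives

$$\partial u_n=X_n(u_{n+1}-u_n),\quad \bar\partial u_n=Y_n(u_n-u_{n-1}),\quad \bar\partial X_n=X_n(Y_n-Y_{n+1}),$$

with $X_n=\phi_{n+1}/\phi_n$ and $Y_n=-c_n\phi_{n-1}/\phi_n$. Differentiating the first relation yields (1.2) with $p_n=X_nY_n$.

The sections of $\mathcal L$ annihilated by $\phi$ form a line bundle $\mathcal N$ on a curve $\Gamma^\phi$:

- If $\phi$ is evaluation at $P$ or at $Q$, then $\Gamma^\phi=\Gamma$ and $\mathcal N$ is $\mathcal L(-P)$ or $\mathcal L(-Q)$.
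- Otherwise $\Gamma^\phi$ is $\Gamma$ with $P$ and $Q$ glued into one more node.

In both cases the degree of $\mathcal N$ is one less than the arithmetic genus of $\Gamma^\phi$. The Baker–Akhiezer function of $\mathcal N(A)$ is $\xi_n=\psi_{n+1}-X_n\psi_n$. Its leading coefficient at $B$ is $\hat\beta_n=-X_n\beta_n$, so its Toda field is $\hat\beta_n/\hat\beta_{n-1}=-p_n$. With $\tau_n=\theta(\mathcal N_n)$ and the constants of $\Gamma^\phi$, formula (2.2) becomes

$$p_n=\gamma\,\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}=\partial\bar\partial\ln\tau_n+\lambda. \tag{2.4}$$

Suppose that $p_n$ is $C^\infty$ near a point of the plane. Then $\tau_n^2$ divides $\tau_{n+1}\tau_{n-1}$ there as a formal power series, hence as a convergent one. So $\partial\bar\partial\ln\tau_n$ is holomorphic near that point of $\mathbb C^2$.

If $\tau_n$ had an irreducible local factor $g$, the double pole of $\partial\bar\partial\ln\tau_n$ could cancel only if $\partial g\,\bar\partial g=0$ along $g=0$. This curve would then lie on a line $z=\mathrm{const}$ or $w=\mathrm{const}$, contrary to (F2). We have proved:

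**Lemma 1.** *If $p_n$ is smooth near a point of the plane, then $\tau_n\neq0$ at that point.*

## 3. Uniqueness of the spectral data.

To obtain necessary conditions we must recover the data from the solution. We adapt the classical method of formal eigenfunctions (compare [13]). The new point is that the higher Toda flows are not available.

Consider two sets $(\Gamma,A,B,k,\kappa,\mathcal L)$ and $(\Gamma',A',B',k',\kappa',\mathcal L')$ with the same Toda field. Genus zero is allowed here. The ratio $\chi_n=\psi_{n+1}/\psi_n=k+O(1)$ is a rational function on $\Gamma$, and by (2.1)

$$\partial\ln\chi_n=\chi_{n+1}-\chi_n+\partial\ln c_{n+1},\qquad \bar\partial\ln\chi_n=\frac{c_{n+1}}{\chi_n}-\frac{c_n}{\chi_{n-1}}. \tag{3.1}$$

The function $\chi_n$ depends only on the bundle $\mathcal L_n$, and does so algebraically. Its Laurent coefficients at $A$ are therefore rational functions on the generalized Jacobian of $\Gamma$, regular where $t_nt_{n+1}\ne0$.

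Regard $\chi_n$ and $\chi_n'$ as series in one variable $k$, and let

$$\chi'_n-\chi_n=\delta_nk^{-s}+\epsilon_nk^{-s-1}+\dots,\qquad s\ge0.$$

Subtracting the two copies of (3.1) gives

$$\delta_{n+1}=\delta_n,\qquad \bar\partial\delta_n=0,\qquad \epsilon_{n+1}-\epsilon_n=\partial\delta_n .$$

Thus $\epsilon_n$ is linear in $n$. It is also the value of a rational function on the product of the two Jacobians along an arithmetic progression. By appendix A.1 its slope vanishes, so $\delta_n$ is a constant $\delta$.

The substitution $k\to k+\delta k^{-s}$ in $\chi_n$ removes this term and preserves all the properties used. By induction, one formal substitution $k\to k+O(1)$, independent of $n,z,w$, turns every $\chi_n$ into $\chi_n'$.

Fix a generic $(z,w)$. After division by $\psi_0$, the span of the $\psi_n$ becomes the span of

$$\dots,\ \chi_{-1}^{-1},\ 1,\ \chi_0,\ \chi_0\chi_1,\ \dots$$

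This space of Laurent series is the same for both sets. It is an invertible module over the ring of regular functions on $\Gamma\setminus\{A,B\}$, and that ring consists of all series that multiply the space into itself. We obtain an isomorphism $\Gamma\cong\Gamma'$ that takes $A$ to $A'$, hence $B$ to $B'$, with $k'=k+O(1)$.

At $B$ we have $c_0/\chi_{-1}=\bar\partial\ln\psi_0=\kappa+O(1)$, so $\kappa'=\kappa+O(1)$. The two modules agree, and $\psi_0$ generates $\mathcal L_0$ at $A$ and $B$. Hence $\mathcal L_0\cong\mathcal L_0'$ and $\mathcal L\cong\mathcal L'$.

Now suppose that two solutions (2.3) are related by a Möbius map. Then $\Psi'_n=g_nM\Psi_n$ with a constant matrix $M$ and scalar functions $g_n$. Substitution into (2.1), with the independence of consecutive $\Psi_n$, gives $g_{n+1}=g_n$ and $c'_n=c_n$. So we may identify the two curves and bundles.

At a generic $(z,w)$, the evaluations at $P',Q'$ are then combinations of the evaluations at $P,Q$ on the span of the $\psi_n$. Evaluations at distinct points of an affine curve are independent, so $\{P',Q'\}=\{P,Q\}$. To summarize:

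**Lemma 2.** *The Toda field determines $(\Gamma,A,B,\mathcal L)$ up to isomorphism, and $k,\kappa$ up to $O(1)$. The Möbius class of (2.3) determines, in addition, the set $\{P,Q\}$.*

## 4. Real solutions.

We first find the data of the complex conjugate solution. Let $\psi^*_n$ be the Baker–Akhiezer function of $\mathcal L^*=K(P+Q)\otimes\mathcal L^{-1}$, which also has degree $G$. The product $\psi_n(z,w)\,\psi^*_{-n}(-z,-w)$ is a global section of $K(P+Q)$. Its residues at $P$ and $Q$ cancel, so (2.3) can be written as

$$u_n(z,w)=\mathrm{const}\cdot\frac{\psi^*_{-n}(P;-z,-w)}{\psi^*_{-n}(Q;-z,-w)}.$$

The section $\overline{\psi^*_{-n}(-\bar w,-\bar z)}$ behaves as $\bar\kappa^{\,n}e^{-\bar\kappa z}$ at $B$ and as $\bar k^{-n}e^{-\bar kw}$ at $A$. Therefore $\overline{u_n(\bar w,\bar z)}$ is a solution (2.3) with the data

$$(\bar\Gamma,\ B,\ A,\ -\bar\kappa,\ -\bar k,\ \overline{\mathcal L^*},\ Q,\ P),$$

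where $\bar\Gamma$ is $\Gamma$ with the opposite complex structure.

Suppose that all values of $u$ on the plane lie on one circle of the Riemann sphere. Then $\bar u$ is a Möbius image of $u$ on the plane, and by analytic continuation on $\mathbb C^2$. Lemma 2 gives an antiholomorphic automorphism $\sigma$ of $\Gamma$. Writing $f^\sigma=\overline{\sigma^*f}$ for functions, differentials and bundles, we have:

- **(R1)** $\sigma$ interchanges $A$ and $B$, with $\kappa^\sigma=-k+O(1)$ and $k^\sigma=-\kappa+O(1)$;
- **(R2)** $\sigma\{P,Q\}=\{P,Q\}$;
- **(R3)** $\mathcal L\otimes\mathcal L^\sigma\cong K(P+Q)$.

The automorphism $\sigma^2$ fixes $A$ and $B$ and has derivative 1 at $A$, so it is the identity.

Conversely, assume (R1)–(R3). The isomorphism (R3) is a sesquilinear pairing $[s,t]$ on sections of $\mathcal L$ with values in $K(P+Q)$. It is unique up to a constant, and we normalize it, up to a real factor, by

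$$[s,t]^\sigma=-[t,s]. \tag{4.1}$$

Then $i(\mathrm{Res}_P+\mathrm{Res}_Q)[s,t]$ is a nondegenerate Hermitian form on $\mathcal L_P\oplus\mathcal L_Q$.

On the plane, (R1) makes the singularities of $[\psi_n,\psi_n]$ at $A$ and $B$ cancel. By the residue theorem, $\Psi_n$ is a null vector of this form, and the null lines make up a circle. If $\sigma P=Q$, the form is $\mathrm{Re}\bigl(C\,s(P)\overline{s(Q)}\bigr)$. If $\sigma P=P$, it is $C_1|s(P)|^2+C_2|s(Q)|^2$. We arrive at the following criterion.

**Theorem 1.** *A solution (2.3) has a real Möbius image if and only if $\Gamma$ has an antiholomorphic involution $\sigma$ satisfying (R1)–(R3). If $\sigma P=Q$, then $u_n$ itself is real for a suitable $u_*$. If $\sigma P=P$, then $|u_n|$ is a constant.*

The same method settles the hyperbolic case of [1], in which $z$ and $w$ are both real. There $\overline{u_n(\bar z,\bar w)}$ is simply the solution with the conjugate data. By lemma 2, a real Möbius image can exist only if an antiholomorphic involution fixes $A$ and $B$, preserves $\{P,Q\}$, and satisfies

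$$k^\sigma=k+O(1),\qquad\kappa^\sigma=\kappa+O(1),\qquad\mathcal L^\sigma\cong\mathcal L.$$

These conditions are also sufficient, since they give $\bar u=Cu$ or $\bar u=C/u$.

## 5. Regular solutions.

Let $\phi'(\psi_n)/\phi(\psi_n)$ be a real Möbius image of (2.3). The line $\ker\phi$ is the point of the circle that is sent to infinity, so it is a null line. Hence the pairing restricts to an isomorphism $\mathcal N\otimes\mathcal N^\sigma\cong K$ on $\Gamma^\phi$.

Sections 5.1–5.3 use only $\mathcal N$, this pairing and (2.4). In them $\Gamma$ stands for $\Gamma^\phi$.

### 5.1. Definite bundles.

At a point of the plane, let $H$ be the space of sections of $\mathcal N_0$ with poles at $A,B$ only. By (4.1) and the residue theorem, the form

$$\langle s,t\rangle=\mathrm{Res}_A[s,t]$$

is Hermitian on $H$.

If no $\tau_n$ vanishes at this point, the $\xi_n$ are a basis of $H$. The differential $[\xi_n,\xi_m]$ has poles of order at most $n-m+1$ at $A$ and $m-n+1$ at $B$. For $n\ne m$ it is regular at one of these points, so the basis is orthogonal. For $n=m$ the residue at $A$ is $C(-1)^n\overline{\hat\beta_n}$, with $C\ne0$ independent of $n$. These residues are real, and therefore

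$$\langle\xi_n,\xi_n\rangle=p_n\,\langle\xi_{n-1},\xi_{n-1}\rangle. \tag{5.1}$$

We call a bundle with a pairing (4.1) *definite* if the following conditions hold.

- **(D1)** The fixed-point set of $\sigma$ in $\tilde\Gamma$ contains no branch, and divides $\tilde\Gamma$ into two components $\Gamma_+\ni A$ and $\Gamma_-\ni B$.
- **(D2)** The two branches of each node either lie in the same component or are interchanged by $\sigma$.
- **(D3)** For one choice of the sign of the pairing, all local sections satisfy $[s,s]/2\pi i\ge0$ along $\partial\Gamma_+$, and $\mathrm{Res}_X[s,s]\le0$ at each branch $X\in\Gamma_+$ that is glued to $\sigma X$.

For smooth curves this is the definiteness studied by Fay [10, ch. 6] and Vinnikov [15]. It concerns only points other than $A,B$, so it does not depend on $n$ or $z$.

Under (D1) the residue theorem gives

$$\langle s,t\rangle=\frac1{2\pi i}\oint_{\partial\Gamma_+}[s,t]-\sum_{X}\mathrm{Res}_X[s,t], \tag{5.2}$$

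where $X$ runs over the branches in $\Gamma_+$. A node with both branches in $\Gamma_+$ contributes zero. So if $\mathcal N$ is definite, the form is positive definite at every point of the plane.

A global section $s$ of $\mathcal N_n$ has $[s,s]$ regular at $A$, so $\langle s,s\rangle=0$ and $s=0$. Thus, by (F1) and (5.1), *if $\mathcal N$ is definite, then $\tau_n\ne0$ and $p_n>0$ on the whole plane.*

### 5.2. Positivity at one point.

Suppose that $\tau_n\neq0$ and $p_n>0$ for all $n$ at one point of the plane. By (5.1), we can choose the sign of the pairing so that the form is positive definite there. We show that $\mathcal N$ is definite.

Let $\rho$ be harmonic on $\tilde\Gamma\setminus\{A,B\}$, with $\rho=\ln|k|+O(1)$ at $A$ and $\rho=-\ln|\kappa|+O(1)$ at $B$. Fix the additive constant by $\rho\circ\sigma=-\rho$. By the maximum principle, the sets $\Gamma_\pm=\{\pm\rho>0\}$ are connected and contain $A$ and $B$ respectively. Their common boundary $\Sigma=\{\rho=0\}$ is a finite union of analytic arcs and contains all fixed points of $\sigma$.

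Let $H_0\subset H$ consist of the sections vanishing at the nodes. They are the sections of a line bundle $\mathcal N^0$ over the affine curve $\tilde\Gamma\setminus\{A,B\}$. For $s,t\in H_0$ we have

$$\langle s,t\rangle=\frac1{2\pi i}\oint_\Sigma[s,t].$$

We use Bishop's theorem [16]. If a compact subset of an open Riemann surface has empty interior, and no component of its complement is relatively compact, then every continuous function on it is a uniform limit of holomorphic functions on the surface. This applies to $\Sigma$. Holomorphic functions on an affine curve are locally uniform limits of regular ones, and $\mathcal N^0$ is generated by finitely many sections. Hence $H_0$ is dense among the continuous sections of $\mathcal N^0$ on $\Sigma$, and the integral is a nonnegative form on all of them.

If $\sigma$ moved a point of $\Sigma$, there would be an arc $I\subset\Sigma$, free of branches, with $I\cap\sigma I=\emptyset$. We could choose $s$ supported in $I$ and $t$ supported in $\sigma I$ with $\langle s,t\rangle\ne0$. But $\langle s,s\rangle=0$, which contradicts the Cauchy–Schwarz inequality. So $\Sigma$ is exactly the fixed-point set.

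Sections supported in short arcs now show that $[s,s]/2\pi i\ge0$ along $\Sigma$ away from the branches. At a branch on $\Sigma$, a local generator $e$ of $\mathcal N$ would give a differential $[e,e]$ with a simple pole, which changes sign along $\Sigma$. So $\Sigma$ contains no branch. This proves (D1) and the first half of (D3).

Formula (5.2) now applies. A section in $H$ can take any prescribed values at the nodes, and by adding an element of $H_0$ we can make it arbitrarily small on $\Sigma$. Hence $-\sum_X\mathrm{Res}_X[s,t]$ is a nonnegative form in the values at the nodes. This gives the second half of (D3).

Finally, suppose that a node $\nu$ had branches $X\in\Gamma_+$ and $X'\in\Gamma_-$ with $X'\ne\sigma X$. Then $\sigma\nu\neq\nu$. Values $s$ supported at $\nu$ and $t$ supported at $\sigma\nu$ would again give $\langle s,s\rangle=0\ne\langle s,t\rangle$. This proves (D2).

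### 5.3. Sign of the Toda field.

Now suppose that all $p_n$ are smooth on the plane. By lemma 1 and (2.4) they have no zeros, so each has a constant sign. We show that all of them are positive.

By appendix A.2, on the plane

$$\ln|\tau_n|=f_n+m_n+q_n.$$

Here $q$ is a real quadratic polynomial in $(n,x,y)$, and $m$ is a finite sum of terms $\ln(1+e^{\ell})$ with $\ell$ real and affine in $(n,x,y)$. The functions $f_n$ satisfy

$$f_n\le C,\qquad \int_{|z-a|<1}|f_n|\,dx\,dy\le C \tag{5.3}$$

for all $n$ and $a$. From (2.4) we obtain, with a real constant $\lambda_0$,

$$\partial\bar\partial(f_n+m_n)=p_n-\lambda_0,\qquad \ln|p_n|=f_{n+1}-2f_n+f_{n-1}+O(1). \tag{5.4}$$

Let $\mathsf M_R$ denote the average against a fixed smooth nonnegative bump function, rescaled to a disc of radius $R\ge1$. Integrate the first equation of (5.4) by parts twice. Since $m$ is Lipschitz, (5.3) gives

$$\mathsf M_R\,p_n=\lambda_0+O(1/R), \tag{5.5}$$

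uniformly in $n$ and in the centre of the disc. Jensen's inequality and the second equation of (5.4) show that $\mathsf M_R|p_n|$ is bounded below by a positive constant. Therefore $\lambda_0\ne0$, and *every $p_n$ has the sign of $\lambda_0$*.

Assume that $\lambda_0<0$. Since $m_n$ is convex, $\partial\bar\partial f_n\le|\lambda_0|$. The mean value inequality and (5.3) then bound $f_n$ from below. So the functions $r_n=-p_n$ lie between two positive constants. By (2.4),

$$\partial\bar\partial\ln r_n=2r_n-r_{n+1}-r_{n-1}, \tag{5.6}$$

and interior elliptic estimates bound their derivatives uniformly.

Let $M=\sup_{n,z}r_n$. Translating in $n$ and $z$ along a maximizing sequence, we obtain a limit solution $\hat r$ of (5.6) with $\hat r_n\le M$ and $\hat r_0(0)=M$. The function $g=\ln(M/\hat r_0)$ is nonnegative, vanishes at the origin, and satisfies

$$\partial\bar\partial g\le2(M-\hat r_0)\le2Mg.$$

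By the strong maximum principle, $\hat r_0\equiv M$. The uniform estimate (5.5) passes to the limit, so $M=|\lambda_0|$.

The same argument, with $g=\ln(\hat r_0/\inf r)$, gives $\inf r=|\lambda_0|$. Thus $p_n\equiv\lambda_0$. But the constant Toda field $-\lambda_0$ belongs to the Riemann sphere with $\psi_n=k^ne^{kz-\lambda_0w/k}$. Lemma 2 then forces $\Gamma$ to have arithmetic genus zero, a contradiction. Hence all $p_n$ are positive.

### 5.4. The regularity criterion.

We return to the original curve. If a real Möbius image of (2.3) is regular, then all $p_n>0$ by section 5.3. At a generic point of the plane $u_{n+1}\ne u_n$ for all $n$, so by (1.2) the sequence $u_n$ is strictly monotone there.

Next suppose only that a real Möbius image is smooth near one point and strictly monotone in $n$ at that point. Then each $p_n$ is smooth near the point and nonnegative at it. Lemma 1 and (2.4) give $\tau_n\neq0$ and $p_n>0$, so $\mathcal N$ is definite by section 5.2.

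It follows that $\sigma P=Q$. If $\phi$ is an evaluation, this holds because $\ker\phi$ is a null line. Otherwise $P,Q$ are branches of a node of $\Gamma^\phi$, and (D1) forbids them to be fixed points. In either case the definiteness of $\mathcal N$ implies that of $\mathcal L$.

Conversely, let $\sigma P=Q$, let $\mathcal L$ be definite, and choose $u_*$ so that (2.3) is real. By section 5.1, neither $\mathcal L_n(-P)$ nor $\mathcal L_n(-Q)$ has a nonzero section at any point of the plane. So (2.3) is regular and has no zeros.

Let $s_n$ be the unique section of $\mathcal L_n$ with $s_n(P)=1$, and put $d_n=s_{n+1}-s_n\in H$. The differential $[d_n,s_{n+1}]$ is regular at $A$, while $[d_n,s_n]$ is regular at $B$ and at $P$. Therefore

$$\langle d_n,d_n\rangle=-\mathrm{Res}_A[d_n,s_n]=\mathrm{Res}_Q[d_n,s_n]=C\,(u_{n+1}-u_n), \tag{5.7}$$

with $C\neq0$ independent of $n$ and $z$. So $u_n$ is weakly monotone in $n$, in the same direction at all points, and strictly monotone at generic points. The same holds for $1/u_n$, by interchanging $P$ and $Q$. This is possible only if all $u_n$ have one sign. We have proved the main result.

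**Theorem 2.** *For a solution (2.3) with $G\ge1$ the following are equivalent.*

1. *Some Möbius image of $u$ is real and regular.*
2. *Some Möbius image of $u$ is real and, at one point of the plane, smooth and strictly monotone in $n$.*
3. *Conditions (R1)–(R3) hold, $\sigma P=Q$, and $\mathcal L$ is definite.*

*In this case, for a suitable $u_*$, the solution (2.3) itself is positive, regular and weakly monotone in $n$, and $p_n>0$ everywhere.*

The hypothesis $G\geq1$ cannot be dropped, because $u_n=(-2)^ne^x$ is a regular solution that is not monotone.

## 6. Collisions.

A regular solution is classical unless $u_{n+1}=u_n$ somewhere. By (5.7) such a collision occurs exactly when $s_{n+1}=s_n$, that is, when $\mathcal L_n(-B)$ has a nonzero section.

Let $\Gamma$ be smooth and dividing, with (R1) and $Q=\sigma P$. Interchanging $P$ and $Q$ if necessary, assume that $P\in\Gamma_+$. Put

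$$\mathcal V=H^0\bigl(K(P+Q-A-B)\bigr),\qquad\mathcal V_{\mathbb R}=\{\eta\in\mathcal V:\ \eta^\sigma=-\eta\}.$$

Call a nonzero $\eta\in\mathcal V_{\mathbb R}$ *nonnegative* if $\eta/2\pi i\ge0$ along $\partial\Gamma_+$. For planar domains, differentials with this sign property are the representing measures related to theta functions by Clancey [17].

A collision gives the nonnegative differential $[s_n,s_n]$. Conversely, a nonnegative $\eta$ has zeros of even order on $\partial\Gamma_+$. Hence

$$\mathrm{div}\,\eta+P+Q-A-B=D+\sigma D$$

with $D$ effective of degree $G-1$. The bundle $\mathcal L=\mathcal O(D+B)$, with $[f,g]=fg^\sigma\eta$, satisfies (R3) and is definite. The constant 1 is a section of $\mathcal L(-B)$, so the corresponding solution has a collision at $n=0$, $z=0$.

We now dualize this condition, in the spirit of Abrahamse's work on Toeplitz operators [18]. Consider functions $F$, meromorphic near the closure of $\Gamma_+$, such that

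$$F\ \text{has no pole except a simple one at }A,\qquad F(P)=0,\qquad \mathrm{Re}\,F>0\ \text{ on }\partial\Gamma_+. \tag{6.1}$$

If such an $F$ exists, then $F\eta$ is holomorphic in $\Gamma_+$ for every $\eta\in\mathcal V$, and so $\oint F\eta=0$. For a nonnegative $\eta$, however, $\oint F\eta/2\pi i$ would have positive real part. So no nonnegative differential exists.

Conversely, suppose that none exists. The functionals $\eta\mapsto\oint h\eta/2\pi i$, with $h$ positive and real-analytic on $\partial\Gamma_+$, form a convex cone in the finite-dimensional dual of $\mathcal V_{\mathbb R}$. If this cone missed the origin, a supporting hyperplane would give a nonnegative $\eta$. So some $h>0$ annihilates $\mathcal V_{\mathbb R}$, and hence $\mathcal V$.

By Serre duality, $h$ is a trivial cocycle in $H^1(\mathcal O(A+B-P-Q))$ for the covering by neighbourhoods of the closures of $\Gamma_\pm$. Thus $h=F_++F_-$ on $\partial\Gamma_+$, where $F_\pm$ are sections of $\mathcal O(A+B-P-Q)$ over these neighbourhoods. The function $F=F_++F_-^\sigma$ has $\mathrm{Re}\,F=h$ on the boundary and $F(P)=0$. It cannot be holomorphic, by the minimum principle, so it satisfies (6.1).

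**Theorem 3.** *Let $\Gamma$ be smooth and dividing, with (R1), $Q=\sigma P$ and $A,P\in\Gamma_+$. The real solutions (2.3) are classical for all definite $\mathcal L$ if and only if there is a function $F$ satisfying (6.1).*

Definite bundles exist on every such curve. Let $\eta$ be the differential with residues $1,-1$ at $P,Q$ and imaginary periods. Then $\eta/2\pi i$ is harmonic measure on $\partial\Gamma_+$, and the zeros of $\eta$ form a divisor $D+\sigma D$. One can take $\mathcal L=\mathcal O(D)$.

Both alternatives of theorem 3 occur in every genus $G\ge1$.

- Let $r$ be meromorphic near the closure of $\Gamma_+$ with a single simple pole at $A$. For $P$ close to $A$, the function $F=1-r/r(P)$ satisfies (6.1). All the solutions are then classical.
- If $A$ is a zero of the above $\eta$, that is, a critical point of the Green function with pole $P$, then $\eta$ is nonnegative and collisions occur.

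## 7. Soliton solutions.

Let $\tilde\Gamma$ be the $k$-sphere with $A=\infty$, $B=0$ and $\kappa=\mu/k$, and glue $a_j$ to $b_j$ for $j=1,\dots,N$. Put $e(k)=k^n\exp(kz+\mu w/k)$. Every bundle of degree $N$ is described by nonzero constants $g_j$ through

$$\psi_n=e(k)\Bigl(1+\sum_j\frac{r_j}{k-b_j}\Bigr),\qquad \mathrm{Res}_{b_j}\psi_n=g_j\,\psi_n(a_j).$$

Solving this linear system for the $r_j$ gives

$$u_n=u_*\,\frac{e(Q)}{e(P)}\;\frac{\det\left(\delta_{ij}+\dfrac{h_i\nu_iE_i}{1-a_i/b_j}\right)}{\det\left(\delta_{ij}+\dfrac{\nu_iE_i}{1-a_i/b_j}\right)}, \tag{7.1}$$

where

$$E_i=\frac{e(a_i)}{e(b_i)},\qquad \nu_i=\frac{g_i(P-a_i)}{b_i(P-b_i)},\qquad h_i=\frac{(Q-a_i)(P-b_i)}{(Q-b_i)(P-a_i)}.$$

The dark solitons of [4] correspond, in the notation of that paper, to $\mu=-1$, $n\to-n$, $a_j=if\hat R_j$, $b_j=if\hat L_j$, $P=if/h_\alpha$ and $Q=if/h_\beta$. There $\hat L_j$ and $\hat R_j$ obey an extra constraint, which (7.1) does not need.

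Condition (R1) means that $\mu$ is real and $\sigma(k)=-\mu/\bar k$. Condition (D1) requires $\mu<0$, and we scale $z$ so that $\mu=-1$. Then $\Gamma_+=\{|k|>1\}$, and $\sigma P=Q$ reads $Q=1/\bar P$.

Since $\sigma$ permutes the nodes and fixes no branch, we can label the branches so that $b_j=1/\bar a_{\pi(j)}$ for an involution $\pi$ of the indices. For $\pi(j)=j$ we can also take $|a_j|<1$. Up to a constant, the only candidate for the pairing is

$$[s,t]=-\frac{s\,t^\sigma\,dk}{(k-P)(1-\bar Pk)},$$

and it satisfies the first half of (D3). Its residues at the branches are

$$\mathrm{Res}_{b_j}[s,t]=-\nu_j\,m_j,\qquad \mathrm{Res}_{a_j}[s,t]=\bar\nu_{\pi(j)}\,m_j,\qquad m_j=\frac{s(a_j)}{a_j-P}\;\overline{\left(\frac{t(a_{\pi(j)})}{a_{\pi(j)}-P}\right)}.$$

Condition (R3) says that these residues cancel. Theorem 2 now takes the following form.

**Corollary.** *The solution (7.1) has a real regular Möbius image if and only if $\mu<0$ and, after scaling to $\mu=-1$ and a suitable labelling of the branches, there is an involution $\pi$ such that*

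$$Q=1/\bar P,\qquad b_j=1/\bar a_{\pi(j)},\qquad \nu_{\pi(j)}=\bar\nu_j,$$

*and*

$$|a_j|<1,\ \ \nu_j>0\quad\text{if }\pi(j)=j,\qquad\qquad (|a_j|-1)(|b_j|-1)>0\quad\text{if }\pi(j)\ne j.$$

The fixed indices give line solitons, and the transposed pairs give breathers.

The simplest case is $N=1$. With $u_*=1$ and $S_n=\nu|e(a)|^2/(1-|a|^2)$ one finds

$$u_n=\frac1{|e(P)|^2}\,\frac{1+hS_n}{1+S_n},\qquad h=\left|\frac{1-\bar aP}{a-P}\right|^2,$$

and

$$u_{n+1}-u_n=\frac{1-|P|^2}{|P\,e(P)|^2}\;\frac{|1+\omega S_n|^2}{(1+S_n)(1+S_{n+1})},\qquad \omega=\frac{a(1-\bar aP)}{a-P}.$$

This soliton is classical unless $\omega$ is a negative real number. In that case neighbouring fields touch along a straight line.

## 8. Conclusion

Theorems 1 and 2 identify all real, and all real regular, solutions in the family (2.3). This family contains the soliton and quasiperiodic solutions of [4] and their superpositions.

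Sections 5.1–5.3 also apply directly to the elliptic two-dimensional Toda lattice. For data of positive genus with (R1) and $\mathcal N\otimes\mathcal N^\sigma\cong K$, smoothness of the single solution (2.4) is equivalent to definiteness of $\mathcal N$. It therefore implies smoothness for all definite bundles on the same curve.

Several questions are not settled here. Theorem 3 concerns smooth curves and all definite bundles at once, so a particular solution may avoid collisions even when (6.1) has no solution. We have not classified the solutions that pass through $u=\infty$ and remain smooth as maps into the sphere, which are admissible in the spin model of [3]. In the hyperbolic case we have characterized reality but not regularity. The Toeplitz solutions of [4], which contain arbitrary functions, require other methods.

## Appendix. Two properties of generalized Jacobians.

### A.1. Absence of linear growth.

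Let $J$ be a product of generalized Jacobians of nodal curves, so that $J$ is an extension of an abelian variety by an algebraic torus. Let $\Phi$ be a rational function on $J$, regular at all points $x+nW$, $n\in\mathbb Z$. Suppose that $\Phi(x+nW)=\Phi(x)+nh$. We show that $h=0$.

Let $S$ be the Zariski closure of $\mathbb ZW$. On $x+S$ the identity $\Phi(y+W)=\Phi(y)+h$ holds. The set where the restriction of $\Phi$ to $x+S$ is not regular is therefore closed and $W$-invariant, hence $S$-invariant. It does not contain $x$, so it is empty.

Thus $s\mapsto\Phi(x+s)-\Phi(x)$ is a regular function on $S$. It is additive on a dense subgroup, so it is a homomorphism $S\to\mathbb C$. It vanishes on the identity component, where torsion points are dense, and hence on all of $S$. So $h=0$.

### A.2. Size of the theta function.

Let $\tilde\Gamma$ have genus $g$, period matrix $\Omega$ and Riemann theta function $\vartheta$, with $\vartheta=1$ if $g=0$. Let $\Gamma$ have $N$ nodes. For $Z=(\zeta,\eta)\in\mathbb C^g\times\mathbb C^N$,

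$$\theta(Z)=\sum_{I\subset\{1,\dots,N\}}C_I\,\exp\Bigl(\sum_{j\in I}\eta_j\Bigr)\,\vartheta\Bigl(\zeta+\sum_{j\in I}d_j\Bigr).$$

Here $C_I\ne0$, and $d_j$ is the Abel image of the difference of the branches of the $j$th node. As $\mathrm{Re}\,\eta_j\to\pm\infty$, the dominant terms form the theta function of the curve with that node separated, up to an exponential factor and a shift.

The periods are $\zeta\to\zeta+l$ and $(\zeta,\eta_j)\to(\zeta+\Omega l,\ \eta_j+2\pi i\,l\cdot d_j)$ with $l\in\mathbb Z^g$, together with $\eta_j\to\eta_j+2\pi i$. With $Y=\mathrm{Im}\,\Omega$, put

$$q=\pi\,\mathrm{Im}\,\zeta\cdot Y^{-1}\mathrm{Im}\,\zeta,\qquad \ell_j=\mathrm{Re}\,\eta_j+2\pi\,\mathrm{Im}\,\zeta\cdot Y^{-1}\mathrm{Im}\,d_j,$$

$$m=\sum_j\ln(1+e^{\ell_j}),\qquad f=\ln|\theta|-q-m.$$

The function $f$ is invariant under the periods. It is bounded above, because the term with index $I$ has modulus at most $C\exp(q+\sum_{j\in I}\ell_j)$. Setting $f_n=f(Z_0+nW+zU+\bar zV)$ gives the decomposition of section 5.3 and the first bound in (5.3).

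For the second bound, suppose that the integral of $f(Z+zU+\bar zV)$ over $|z|<1$ tends to $-\infty$ along a sequence of points $Z$. Using the periods and passing to a subsequence, we may assume that $\zeta$ and $\mathrm{Im}\,\eta$ converge and that each $\mathrm{Re}\,\eta_j$ converges in $[-\infty,\infty]$. The entire functions

$$T(z,w)=\theta(Z+zU+wV)\prod_j\bigl(1+|e^{\eta_j}|\bigr)^{-1}$$

then converge locally uniformly. Up to a nonvanishing factor, the limit is a function $\theta(\mathcal M_0(z,w))$ for a partial normalization of $\Gamma$. By (F2) it is not identically zero, and so it does not vanish on any open subset of the plane.

Near each point of the closed unit disc, choose a real direction along which the limit does not vanish identically. By the Weierstrass preparation theorem, every sufficiently late $T$ is locally the product of two factors. One is bounded away from zero uniformly, and the other is a monic polynomial of fixed degree in the chosen variable. The negative part of the logarithm of the modulus of such a polynomial has a uniformly bounded integral over an interval.

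Hence the integrals of $\ln|T|$ over the disc are bounded below. Since $f-\ln|T|$ is uniformly bounded on the disc, this is a contradiction, and (5.3) follows.
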